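\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ds}{\mathrm{d}_{\mathrm{s}}}
\newcommand{\dw}{\mathrm{d}_{\mathrm{w}}}
\newcommand{\ddt}{\frac{d}{dt}}

\numberwithin{equation}{section}

\begin{document}

\title[The dyadic attractor: a short proof]
{The global attractor of an inviscid dyadic model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The inviscid dyadic model with a constant force on the first shell is considered.
Cheskidov, Friedlander and Pavlovi\'c showed that its nonnegative finite energy
solutions converge exponentially in $l^2$ to a fixed point, are locally square
integrable in time with values in $H^s$ for $s<5/6$, and dissipate energy.
Here these results are derived from one summation by parts, with a weight that
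is constant on the low shells and is halved at each later shell. The argument
gives a better decay rate, and a short supplement removes the restriction on
the scaling parameter.
\end{abstract}

\maketitle

\section{Introduction}

Dyadic models imitate the transfer of energy to small scales in the
three-dimensional Euler equations by letting each frequency shell interact
only with its neighbors. This note concerns the forced model
\begin{equation} \label{model}
\begin{split}
\frac{da_j}{dt} &= \lambda^{j-1}a_{j-1}^2-\lambda^j a_ja_{j+1}, \qquad j\geq 1,\\
\frac{da_0}{dt} &= f_0-a_0a_1,
\end{split}
\end{equation}
in which $f_0>0$, $\lambda=2^{5/2}$, and $a_j^2$ stands for the energy at
frequencies of order $2^j$. The model goes back to Desnyansky and Novikov
\cite{DN} and was reintroduced in \cite{FP,KP}; see \cite{CDF} for a survey.
It has the fixed point $\hat a_j=\lambda^{1/6-j/3}\sqrt{f_0}$.

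Continuing their work \cite{CFP1}, Cheskidov, Friedlander and Pavlovi\'c
\cite{CFP2} established the following for every solution with nonnegative
initial data in $l^2$:
\begin{enumerate}
\item[(a)] $\|a(t)\|_{H^s}^2$ is locally integrable in time whenever $s<5/6$.
\item[(b)] Energy is dissipated, although there is no viscosity.
\item[(c)] $\|a(t)-\hat a\|_{l^2}^2\leq e^{-\beta t}\|a(0)-\hat a\|_{l^2}^2$,
with $\beta>0$ independent of the solution. Thus $\{\hat a\}$ is an exponential
global attractor.
\end{enumerate}
All three come from one inequality for $b=a-\hat a$, namely
\begin{equation} \label{key}
\|b(t_2)\|_{l^2}^2+\alpha\int_{t_1}^{t_2}\|d(t)\|_{l^2}^2\,dt
\leq \|b(t_1)\|_{l^2}^2,
\end{equation}
where $d$ is a discrete gradient of $b$, defined in \eqref{vars} below.
The difficulty is that the balance law for $b_0^2+\dots+b_N^2$ has a boundary
term of no definite sign, for which the energy gives only a bound growing
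exponentially in $N$. In \cite[Lemma 4.1, Theorem 4.2]{CFP2} this is overcome
by contradiction, using two truncated differential inequalities. The first shows
that a failure of \eqref{key} makes $\int d_j^2\,dt$ grow geometrically in $j$,
and the second excludes growth at that rate. The outcome is
$\alpha=2-\lambda^{3/8}\approx 0.085$, and the method is limited to $\lambda<8$.

We replace the truncation at the shell $N$ by the weight
\begin{equation} \label{weight}
w_j=\min\{1,2^{N-j}\}.
\end{equation}
The shells $j\leq N$ then produce exactly the sum of squares in \eqref{key}.
Beyond $N$ the terms of indefinite sign cancel, and the boundary term at
infinity vanishes because the energy is bounded. In this way we obtain:
\begin{enumerate}
\item A direct proof of \eqref{key} with $\alpha=1$
(Lemma~\ref{l:weighted} and Theorem~\ref{t:key}).
\item Statements (a), (b) and (c), with a rate $\beta$ more than eleven times
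the one in \cite{CFP2}.
\item The same results for every $\lambda>1$, by an additional step
(Theorem~\ref{t:all}) that is not needed for (1) and (2).
\end{enumerate}

No earlier result is used in the proofs, but several ideas are borrowed.
The weight $2^{-j}$ and the cancellation it produces are due to Barbato,
Flandoli and Morandin \cite{BFM}, who used them to prove uniqueness for the
unforced model. Barbato and Morandin \cite{BM} extended that uniqueness theorem
to all $\lambda$, and Andreis et al.\ \cite{ABCFP} used the same weight to get
a contraction in $H^{-1/2}$ for a randomly forced model. The last two papers
remove the boundary term by a separate regularity theorem. The sum of squares
in \eqref{key} was found in \cite{CFP1,CFP2}. The second inequality of
\cite[Lemma 4.1]{CFP2} already gives the last shell the weight $1/2$ and uses
positivity to bound the boundary term linearly. The passage from \eqref{key}
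to (a)--(c) also follows \cite{CFP2}. What is added here is the observation
that joining the constant weight to the weight of \cite{BFM} yields \eqref{key}
at once, with neither a growth argument nor a prior regularity estimate.

\subsection*{Notation}
We write $q=\lambda^{1/3}$. If $a(t)$ solves \eqref{model} and
$\kappa=\sqrt{qf_0}$, then $\kappa^{-1}a(t/\kappa)$ solves \eqref{model} with
the force $q^{-1}$. As in \cite{CFP2}, we therefore normalize
\[
f_0=q^{-1}, \qquad \hat a_j=q^{-j}.
\]
For a general force the decay rate is multiplied by $\kappa$. Except in
Theorem~\ref{t:all}, we take $q=2^{5/6}$. Apart from fixing the exponent $5/6$,
this value matters only through the inequalities $1<q<2$.

\section{Functional setting}

For a real sequence $a=(a_j)_{j\geq0}$ the $l^2$ and $H^s$ norms are denoted by
\[
|a|=\Big(\sum_{j=0}^\infty a_j^2\Big)^{1/2}, \qquad
\|a\|_s=\Big(\sum_{j=0}^\infty 2^{2sj}a_j^2\Big)^{1/2},
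\]
and are allowed to be infinite. The strong and weak distances on $l^2$ used in
\cite{CFP2} are
\[
\ds(a,b)=|a-b|, \qquad
\dw(a,b)=\sum_{j=0}^\infty \lambda^{-j^2}\frac{|a_j-b_j|}{1+|a_j-b_j|}.
\]
Observe that $\dw\leq C\,\ds$ with $C=\sum_j\lambda^{-j^2}$.

\section{Weak solutions}

\begin{defn}
A (weak) solution is a function $a:[0,\infty)\to l^2$ whose components are
continuously differentiable and satisfy \eqref{model}.
\end{defn}

Solutions exist for all initial data in $l^2$ \cite[Theorem 3.2]{CFP2}.
Our estimates apply to each solution separately, so they rely on neither
existence nor uniqueness. \emph{From now on $a(t)$ is any solution with
$a_j(0)\geq0$ for all $j$.} We need two standard facts about it.

\begin{lem} \label{l:basic}
For every $T>0$ there is a constant $M$ such that
\[
0\leq a_j(t)\leq M, \qquad j\geq0,\quad 0\leq t\leq T.
\]
\end{lem}
\begin{proof}
By \eqref{model}, the function
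$a_j(t)\exp\big(\lambda^j\int_0^ta_{j+1}\,d\tau\big)$ is nondecreasing, so
$a_j(t)\geq0$. Consequently,
\begin{equation} \label{energy}
\frac12\ddt\sum_{j=0}^K a_j^2=f_0a_0-\lambda^Ka_K^2a_{K+1}\leq f_0a_0
\end{equation}
for all $K$, and we may take $M^2=|a(0)|^2+2f_0\int_0^Ta_0\,dt$.
\end{proof}

\section{Fixed point}

Let $x_j=q^ja_j\geq0$ and $x_{-1}=1$. In these variables the fixed point is
$x_j\equiv1$, and \eqref{model} reads
\begin{equation} \label{xeq}
\frac{da_j}{dt}=q^{j-1}\big(x_{j-1}^2-x_jx_{j+1}\big), \qquad j\geq0.
\end{equation}
Put $y_j=x_j-1$, so that $y_{-1}=0$, and for $j\geq0$ let
\begin{equation} \label{vars}
b_j=a_j-\hat a_j=q^{-j}y_j, \qquad d_j=q^{-1/2}(y_j-y_{j-1}).
\end{equation}
These are the sequences $b$ and $d$ of \cite{CFP2}.

\begin{lem} \label{l:weighted}
Let $0\leq N<K$ and $w_j=\min\{1,2^{N-j}\}$. Then
\begin{equation} \label{weighted}
q\ddt\sum_{j=0}^K w_jb_j^2+q\sum_{j=0}^N d_j^2+\sum_{j=N+1}^{K-1}w_jy_j^2
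\leq 2w_K(x_K+x_{K+1}).
\end{equation}
\end{lem}
\begin{proof}
Let $P_j=y_jy_{j+1}$ and $Q_j=y_j^2x_{j+1}\geq0$; in particular
$P_{-1}=Q_{-1}=0$. By \eqref{xeq},
\[
\begin{split}
\frac q2\ddt b_j^2
&=y_j\big(2y_{j-1}+y_{j-1}^2-y_{j+1}-y_jx_{j+1}\big)\\
&=(2P_{j-1}-P_j)+(Q_{j-1}-Q_j)-y_{j-1}^2.
\end{split}
\]
Multiply by $w_j$ and sum by parts:
\begin{multline*}
\frac q2\ddt\sum_{j=0}^K w_jb_j^2
=\sum_{j=0}^{K-1}\Big[(2w_{j+1}-w_j)P_j-(w_j-w_{j+1})Q_j-w_{j+1}y_j^2\Big]\\
-w_K(P_K+Q_K).
\end{multline*}
The terms containing $Q$ are nonpositive, since $w_j$ is nonincreasing.
The coefficient $2w_{j+1}-w_j$ equals $1$ for $j<N$ and $0$ for $j\geq N$. Hence
\[
q\ddt\sum_{j=0}^K w_jb_j^2
\leq-\Big[2\sum_{j=0}^{N-1}(y_j^2-y_jy_{j+1})+y_N^2\Big]
-\sum_{j=N+1}^{K-1}w_jy_j^2-2w_KP_K.
\]
The bracket equals $\sum_{j=0}^N(y_j-y_{j-1})^2=q\sum_{j=0}^Nd_j^2$. Finally,
\[
-P_K=x_K+x_{K+1}-1-x_Kx_{K+1}\leq x_K+x_{K+1}. \qedhere
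\]
\end{proof}

\begin{thm} \label{t:key}
For all $0\leq t_1\leq t_2$,
\[
|b(t_2)|^2+\int_{t_1}^{t_2}|d(t)|^2\,dt\leq|b(t_1)|^2.
\]
\end{thm}
\begin{proof}
Fix $T>t_2$. By Lemma~\ref{l:basic}, $0\leq x_K\leq Mq^K$ on $[0,T]$.
Since $q<2$,
\begin{equation} \label{tail}
m_K:=2^{-K}\int_0^Tx_K\,dt\to0 \qquad\text{as } K\to\infty.
\end{equation}
Discard the third sum in \eqref{weighted} and integrate. As $0<w_j\leq1$, with
$w_j=1$ for $j\leq N$, we get
\[
\sum_{j=0}^Nb_j(t_2)^2+\int_{t_1}^{t_2}\sum_{j=0}^Nd_j^2\,dt
\leq|b(t_1)|^2+\frac{2^{N+1}}{q}(m_K+2m_{K+1}).
\]
Let $K\to\infty$, and then let $N\to\infty$ by monotone convergence.
\end{proof}

Statements (a) and (c) now follow as in \cite{CFP2}.

\begin{thm} \label{t:sobolev}
Let $s<5/6$ and $C_s=q(1-4^sq^{-2})^{-2}$. Then
\[
\int_0^\infty\|b(t)\|_s^2\,dt\leq C_s|b(0)|^2.
\]
In particular, $\|a\|_s^2\in L^1_{\mathrm{loc}}([0,\infty))$.
\end{thm}
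\begin{proof}
By \eqref{vars}, $b_j=q^{1/2-j}(d_0+\dots+d_j)$, so
$b_j^2\leq q^{1-2j}(j+1)|d|^2$. Since $4^sq^{-2}<1$, summation gives
\begin{equation} \label{poincare}
\|b\|_s^2\leq q|d|^2\sum_{j=0}^\infty(j+1)(4^sq^{-2})^j=C_s|d|^2.
\end{equation}
Now apply Theorem~\ref{t:key}, and note that $\|\hat a\|_s<\infty$.
\end{proof}

\begin{thm} \label{t:exp}
With $\beta=q^{-1}(1-q^{-2})^2$,
\[
|b(t)|^2\leq e^{-\beta t}|b(0)|^2, \qquad t\geq0.
\]
\end{thm}
\begin{proof}
By \eqref{poincare} with $s=0$ we have $|d|^2\geq\beta|b|^2$.
Theorem~\ref{t:key} shows first that $|b|$ is nonincreasing, and then that
\[
(1+\beta h)|b(\tau+h)|^2\leq|b(\tau)|^2, \qquad \tau,h\geq0.
\]
Thus $|b(t)|^2\leq(1+\beta t/n)^{-n}|b(0)|^2$ for every $n\geq1$.
Let $n\to\infty$.
\end{proof}

This proves the main theorem of \cite{CFP2}, with $\beta\approx0.263$ in place
of $0.022$. The next statement goes beyond that theorem and is not used later.
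Its iteration is of the kind used for the regularity estimate in \cite{ABCFP},
which adapts a method of Friedlander, Glatt-Holtz and Vicol \cite{FGV}.

\begin{thm} \label{t:all}
Theorems~\ref{t:key}--\ref{t:exp} hold for every $\lambda>1$, with $5/6$
replaced by $\log_2q$.
\end{thm}
\begin{proof}
The condition $q<2$ was used only for \eqref{tail}, so it suffices to prove
\eqref{tail} for any $q>1$. Let
$S_K=\sum_{j=0}^{K-1}2^{-j}\int_0^Ty_j^2\,dt$. By the Cauchy--Schwarz inequality,
\begin{equation} \label{mS}
m_K\leq2^{-K}T+2^{-K/2}\sqrt{TS_{K+1}}.
\end{equation}
Integrate \eqref{weighted} with $N=0$ over $[0,T]$, noting that $qd_0^2=y_0^2$.
With \eqref{mS} and Young's inequality this gives, for $K\geq1$,
\[
\begin{split}
S_K&\leq q|b(0)|^2+2m_K+4m_{K+1}\\
&\leq q|b(0)|^2+6T+6\sqrt{TS_{K+2}}\leq C+q^{-5}S_{K+2},
\end{split}
\]
where $C=q|b(0)|^2+6T+9q^5T$. Therefore
$S_K\leq C/(1-q^{-5})+q^{-5n}S_{K+2n}$ for all $n$. Lemma~\ref{l:basic} yields
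$S_{K+2n}\leq2T(M+1)^2q^{2K+4n}$, so the last term tends to zero as
$n\to\infty$. Hence $S_K\leq C/(1-q^{-5})$ for all $K$, and \eqref{tail} follows
from \eqref{mS}.
\end{proof}

\section{Global attractor}

We use the notion of attractor adopted in \cite{CFP2}, which does not presuppose
uniqueness. Fix a closed ball $X\subset l^2$ with center $\hat a$ and radius $r$.
Let $R(t)X$ be the set of values at time $t$ of all solutions with nonnegative
initial data in $X$. By Theorem~\ref{t:exp}, $R(t)X\subset X$.

\begin{defn}
Let $\mathrm{d}$ be either $\ds$ or $\dw$. A subset of $X$ is attracting if,
for each $\epsilon>0$, its $\epsilon$-neighborhood in the metric $\mathrm{d}$
contains $R(t)X$ for all large $t$. A global attractor is a set that is minimal
among the $\mathrm{d}$-closed attracting sets.
\end{defn}

\begin{thm}
In both metrics the global attractor exists, equals $\{\hat a\}$, and attracts
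$X$ at an exponential rate.
\end{thm}
\begin{proof}
By Theorem~\ref{t:exp}, $R(t)X$ lies within strong distance $re^{-\beta t/2}$ of
$\hat a$. Since $\dw\leq C\,\ds$, the set $\{\hat a\}$ attracts exponentially in
both metrics. On the other hand $\hat a\in R(t)X$ for all $t$, so every closed
attracting set contains $\hat a$.
\end{proof}

\section{Anomalous dissipation and Kolmogorov's $5/3$ law}

It remains to derive (b). The energy lost during the interval $[t_1,t_2]$ is
\[
D(t_1,t_2)=\frac12|a(t_1)|^2-\frac12|a(t_2)|^2+\int_{t_1}^{t_2}f_0a_0\,dt.
\]

\begin{cor}
Let $\bar\epsilon=f_0\hat a_0>0$. For every $h>0$,
\[
\lim_{t\to\infty}\frac{D(0,t)}{t}
=\lim_{t\to\infty}\frac{D(t,t+h)}{h}=\bar\epsilon,
\]
and $\int_t^{t+h}\|a\|_{5/6}^3\,d\tau=\infty$ for all sufficiently large $t$.
In particular, the $H^{5/6}$ norm is unbounded on a finite time interval.
\end{cor}
\begin{proof}
The limits hold because $|a(t)|\to|\hat a|$ and $a_0(t)\to\hat a_0$, by
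Theorem~\ref{t:exp}. Next, \eqref{energy} gives
\[
D(t,t+h)=\lim_{K\to\infty}q^{-1}\int_t^{t+h}x_K^2x_{K+1}\,d\tau.
\]
For large $t$ this limit is positive, so the sum of these integrals over $K$
diverges. To conclude, note that
\[
\sum_{K=0}^\infty x_K^2x_{K+1}
\leq\Big(\sum_{K=0}^\infty x_K^2\Big)^{3/2}=\|a\|_{5/6}^3. \qedhere
\]
\end{proof}

For a general force $f_0>0$, undoing the normalization gives the mean
dissipation rate $\bar\epsilon=2^{5/12}f_0^{3/2}$. The energy in the shell of
wavenumber $k=2^j$ then converges exponentially to
\[
\hat a_j^2=2^{5/9}\,\bar\epsilon^{\,2/3}k^{-5/3},
\]
which is the form of Kolmogorov's law obtained in \cite{CFP2}.

\begin{thebibliography}{99}

\bibitem{ABCFP}
L. Andreis, D. Barbato, F. Collet, M. Formentin and L. Provenzano,
Strong existence and uniqueness of the stationary distribution for a stochastic
inviscid dyadic model, {\it Nonlinearity} {\bf 29} (2016), 1156;
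arXiv:1410.0500.

\bibitem{BFM}
D. Barbato, F. Flandoli and F. Morandin,
A theorem of uniqueness for an inviscid dyadic model,
{\it C. R. Math. Acad. Sci. Paris} {\bf 348} (2010), 525--528;
preprint titled Well posedness for positive dyadic model, arXiv:0910.4995.

\bibitem{BM}
D. Barbato and F. Morandin,
Positive and non-positive solutions for an inviscid dyadic model:
well-posedness and regularity,
{\it NoDEA Nonlinear Differential Equations Appl.} {\bf 20} (2013), 1105--1123.

\bibitem{CDF}
A. Cheskidov, M. Dai and S. Friedlander,
Dyadic models for fluid equations: a survey,
{\it J. Math. Fluid Mech.} {\bf 25} (2023), Article 62.

\bibitem{CFP1}
A. Cheskidov, S. Friedlander and N. Pavlovi\'c,
Inviscid dyadic model of turbulence: the fixed point and Onsager's conjecture,
{\it J. Math. Phys.} {\bf 48} (2007), 065503.

\bibitem{CFP2}
A. Cheskidov, S. Friedlander and N. Pavlovi\'c,
An inviscid dyadic model of turbulence: the global attractor,
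{\it Discrete Contin. Dyn. Syst.} {\bf 26} (2010), 781--794.
Statement numbers and constants are quoted from arXiv:math/0610815.

\bibitem{DN}
V. N. Desnyansky and E. A. Novikov,
The evolution of turbulence spectra to the similarity regime,
{\it Izv. Akad. Nauk SSSR Fiz. Atmos. Okeana} {\bf 10} (1974), 127--136.

\bibitem{FGV}
S. Friedlander, N. Glatt-Holtz and V. Vicol,
Inviscid limits for a stochastically forced shell model of turbulent flow,
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 52} (2016);
arXiv:1404.1098.

\bibitem{FP}
S. Friedlander and N. Pavlovi\'c,
Blowup in a three-dimensional vector model for the Euler equations,
{\it Comm. Pure Appl. Math.} {\bf 57} (2004), 705--725.

\bibitem{KP}
N. H. Katz and N. Pavlovi\'c,
Finite time blow-up for a dyadic model of the Euler equations,
{\it Trans. Amer. Math. Soc.} {\bf 357} (2005), 695--708.

\end{thebibliography}

\end{document}
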